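# A short proof of the classification of self-injective algebras without short cycles in the component quiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Karpicz's classification of the representation-infinite self-injective artin algebras whose component quiver has no short cycles. We construct the Galois covering directly, instead of quoting the classification theorem of Karpicz, Skowroński and Yamagata. A trace formula replaces the lists of tame concealed algebras and the computer calculation. We also show that, over a general field, the exceptional family in the original statement must be enlarged, and we determine it.

## 1. Introduction

Algebras are basic connected artin algebras over a commutative artinian ring $k$. We assume that $k$ acts faithfully, as is needed for any conclusion about $k$. Modules are finitely generated right modules.

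The *component quiver* $\Sigma_A$ has the components of the Auslander–Reiten quiver $\Gamma_A$ as vertices. It has an arrow $\mathcal C\to\mathcal D$ when $\operatorname{rad}^\infty(\mathcal C,\mathcal D)\ne0$. A *short cycle* is a cycle $\mathcal C\to\mathcal D\to\mathcal C$, where $\mathcal C=\mathcal D$ is allowed. A component with no loop is *generalized standard*.

The repetitive category $\widehat B$ of an algebra $B$ with $n$ vertices has objects $e_{m,i}$, with $m\in\mathbb Z$ and $1\le i\le n$. Its Nakayama automorphism is $\nu(e_{m,i})=e_{m+1,i}$. An automorphism of $\widehat B$ is *positive* if it never decreases $m$, *rigid* if it preserves $m$, and *strictly positive* if it is positive but not rigid.

Let $K$ be a finite-dimensional division algebra over a field $k$, and let $x\in K\setminus\{0,1\}$ be central. Let $B(K,x)$ be the path algebra over $K$ of the quiver
$$\alpha:3\to1,\quad \sigma:3\to2,\quad \gamma:4\to1,\quad \beta:4\to2,$$
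$$\zeta:5\to3,\quad \eta:5\to4,\quad \mu:6\to3,\quad \omega:6\to4,$$
modulo the relations
$$\zeta\alpha=\eta\gamma,\qquad \mu\alpha=\omega\gamma,\qquad \zeta\sigma=\eta\beta,\qquad \mu\sigma=x\,\omega\beta.\tag{1}$$
It is a tubular algebra of type $(2,2,2,2)$, obtained by extending a hereditary algebra of type $\widetilde{\mathbb A}_3$ by two simple homogeneous modules.

**Theorem.** *Let $A$ be a self-injective algebra of infinite representation type. The following are equivalent.*

**(i)** *$\Sigma_A$ has no short cycles.*

**(ii)** *$k$ is a field and $A\cong\widehat B/(\varphi\nu^2)$, where either*

- **(a)** *$B$ is tilted of Euclidean type or tubular, and $\varphi$ is strictly positive; or*
- **(b)** *$B=B(K,x)$, and $\varphi$ is rigid and fixes no vertex of $B$.*

*For $K=k$, condition (b) says exactly that $\operatorname{char}k\ne2$, that $B$ is the exceptional tubular algebra $B(k,-1)$, and that $\varphi$ restricts to a distinguished automorphism of $B$ (see Section 6).*

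### Previous work

Karpicz treated algebraically closed fields in [K1] and artin algebras in [K2]. His Theorem 1.1 in [K2] is the theorem above with only $K=k$ allowed in (b). Our theorem gives his implication (ii)⇒(i) in full. It gives his converse verbatim, except for the algebras in (b) with $K\ne k$. The enlargement of (b) is necessary: Section 6 gives an algebra over $\mathbb R$ that satisfies (i) and is missing from his list.

The proof in [K2] is the only one I know for artin algebras. It has three parts.

1. Using the theory of quasi-tube enlargements, it constructs a family of quasi-tubes closed under composition factors. It then quotes the classification theorem of [KSY] to see that $A$ is an orbit algebra.
2. It studies tubular and Euclidean orbit algebras separately, using lists of ten and eight properties of their components.
3. It finds fixed vertices of automorphisms by inspecting the Bongartz–Happel–Vossieck list and a further, computer-generated list of valued quivers.

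### What is new

Each of these parts is replaced.

1. We find a set $E$ of projectives whose Nakayama translates unroll $A$ into $\widehat B$. The generator of the Galois group is a first-return map (Section 3).
2. One inequality decides when an orbit algebra has a short cycle, for both types at once (Section 4).
3. One trace computation settles the rigid case (Section 5).

We use no result of [K1], [K2] or [KSY], no recognition theorem for orbit algebras, and no list of algebras.

## 2. Standard facts

We write $\tau$ for the Auslander–Reiten translation and $D$ for the standard duality. We also write $\nu$ for the Nakayama functor, so that for projective $P$
$$\operatorname{Hom}(X,\nu P)\cong D\operatorname{Hom}(P,X).\tag{2}$$
The *support* of a set $\mathcal M$ of modules is the set of indecomposable projectives $P$ with $\operatorname{Hom}(P,\mathcal M)\neq0$. A *brick* is a module whose endomorphism ring is a division ring. A *quasi-tube* is a component whose stable part is a tube, and its *rank* is the rank of that tube. Besides basic Auslander–Reiten and tilting theory, we use the following results.

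**(F1)** [S1]. A generalized standard component of a representation-infinite self-injective algebra is a quasi-tube, or has stable part $\mathbb Z\Delta$ with $\Delta$ finite and acyclic.

**(F2)** [S2, Corollary 4.4]. A representation-infinite algebra whose components are all generalized standard has a tame concealed factor algebra. We need only that it has infinitely many bricks.

**(F3)** [Li, Theorem 2.7], [ASS, Chapter VIII]. Let $\Delta$ be a connected *cut* of $\Gamma_A$. This means that for each arrow $X\to Y$:

- if $X\in\Delta$, then exactly one of $Y,\tau Y$ is in $\Delta$;
- if $Y\in\Delta$, then exactly one of $X,\tau^{-1}X$ is in $\Delta$.

If $\operatorname{Hom}(\Delta,\tau\Delta)=0$, then $B=A/\operatorname{ann}\Delta$ is a tilted algebra $\operatorname{End}_H(T)$, and $\Delta$ is the slice determined by $T$. Every indecomposable $B$-module is generated or cogenerated by $\Delta$. The component of $\Gamma_B$ containing $\Delta$ has a projective if and only if $T$ has a preinjective summand.

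**(F4)** [Ba], [Ke]. Over a wild hereditary algebra, the regular components have shape $\mathbb Z\mathbb A_\infty$. For nonzero regular modules $X,Y$ and $j\gg0$, we have $\operatorname{Hom}(X,\tau^jY)\ne0$ and $\operatorname{Hom}(\tau^jX,Y)=0$.

**(F5)** [RS]; see also [JMS, Corollary 1.3]. Let $\mathcal T$ be a stable tube of $\Gamma_A$ such that no indecomposable outside $\mathcal T$ has nonzero maps both to and from $\mathcal T$. Then $B=A/\operatorname{ann}\mathcal T$ is concealed canonical, and $\mathcal T$ belongs to a separating family $\mathbf t$ of stable tubes of $\Gamma_B$.

By [LP], $B$ is then the endomorphism algebra of a tilting bundle on an exceptional curve, with $\mathbf t$ given by the sheaves of finite length. In particular:

- every indecomposable $B$-module outside $\mathbf t$ has a nonzero map to or from each tube of $\mathbf t$;
- infinitely many sincere bricks lie outside $\mathbf t$, for instance those given by line bundles of large degree;
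- if $B$ has a second separating family of stable tubes, then $B$ is tubular [LP, Theorem 7.1].

**(F6)** [ANS], [NS], [DS], [SY1]. Let $B$ be tilted of Euclidean type or tubular. For an admissible infinite cyclic group $G$, push-down is a Galois covering $\operatorname{ind}\widehat B\to\operatorname{ind}(\widehat B/G)$. Hence the vertices and arrows of $\Sigma_{\widehat B/G}$ are the images of those of $\Sigma_{\widehat B}$, and two components have the same image exactly when they lie in one $G$-orbit.

The components of $\Gamma_{\widehat B}$ have *levels* $q(\mathcal C)\in\mathbb Q$ with these properties:

- $\Sigma_{\widehat B}$ has a nontrivial path from $\mathcal C$ to $\mathcal D$ if and only if $q(\mathcal C)<q(\mathcal D)$;
- the levels containing projectives are exactly the integers;
- in the Euclidean case, some integer level consists of a single acyclic component.

The levels are the usual tubular families and acyclic components, suitably numbered.

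**(F7)** [R], [H], [Le], [Ku, §8.1]. A tubular algebra $B$ is a proper branch extension of a unique tame concealed algebra $C$, and a proper branch coextension of a unique tame concealed algebra $C'$.

Under Happel's equivalence $\underline{\operatorname{mod}}\,\widehat B\simeq D^b(\operatorname{mod}B)$, the stable part of each level consists of the indecomposable finite-length sheaves on a tubular curve. The ranks $r_{\mathcal T}>1$ of its tubes form the tubular type of $B$. This type has at most four entries, and if it has four it is $(2,2,2,2)$.

Fix a level and put $V=K_0(B)\otimes\mathbb Q$. The mouth objects of each tube sum to a positive multiple of one vector $h\ne0$. The mouth objects of the level span the hyperplane $U=\ker\langle-,h\rangle$, where $\langle-,-\rangle$ is the Euler form, and they give an isomorphism
$$U/\mathbb Qh\cong\bigoplus_{\mathcal T}\mathbb Q^{r_{\mathcal T}}/\mathbb Q(1,\dots,1).\tag{3}$$

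## 3. Constructing the covering

Let $A$ be self-injective. Let $\mathcal A$ be the category of indecomposable projective $A$-modules, with one object in each isomorphism class. The functor $\nu$ is an automorphism of $\mathcal A$.

The first lemma is related to much more general criteria of Skowroński and Yamagata, surveyed in [SY2, §3]. In our situation there is a direct proof.

**Lemma 1 (unrolling).** *Let $E$ be a nonempty set of objects of $\mathcal A$ such that:*

- **(E1)** *$E\cap\nu E=\varnothing$;*
- **(E2)** *every composite $P\to Q\to P'$ with $P,P'\in E$ and $Q\notin E$ is zero;*
- **(E3)** *if $P\in E$ and $\mathcal A(P,Q)\ne0$, then $Q\in E\cup\nu E$.*

*Let $B$ be the full subcategory on $E$. Then $A\cong\widehat B/(\varphi\nu^2)$ for a positive automorphism $\varphi$.*

*Proof.* Put $E_m=\nu^mE$. Every composite $P\to Q\to R$ with $P\in E_m$, $Q\in E_{m+1}$ and $R\in E_{m+2}$ is zero. Otherwise (E3) and (E1) give $R\in E_m$ and $Q\notin E_m$, contradicting (E2).

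We can therefore define a category $\mathcal R$ with objects $(m,P)$, for $P\in E_m$, and morphisms
$$\mathcal R\big((m,P),(l,Q)\big)=\begin{cases}\mathcal A(P,Q)&\text{if }l-m\in\{0,1\},\\0&\text{otherwise,}\end{cases}$$
composed as in $\mathcal A$. The natural isomorphism $\mathcal A(P,\nu Q)\cong D\mathcal A(Q,P)$ identifies $\mathcal R$ with $\widehat B$, with $(m,\nu^mP_i)$ corresponding to $e_{m,i}$.

Put $Z_P=\{m:P\in E_m\}$. This is a periodic subset of $\mathbb Z$, and by (E1) it contains no two consecutive integers.

Suppose $\mathcal A(P,Q)\ne0$. For each $m\in Z_P$, exactly one of $m,m+1$ lies in $Z_Q$, by (E3). Also $\mathcal A(Q,\nu P)\ne0$, so for each $l\in Z_Q$ exactly one of $l-1,l$ lies in $Z_P$. Thus the relation $l-m\in\{0,1\}$ is an increasing bijection $Z_P\to Z_Q$. Since $A$ is connected, every $Z_P$ is nonempty.

Define $g(m,P)=(m^+,P)$, where $m^+$ is the next element of $Z_P$ after $m$. Increasing bijections commute with taking the next element. So $g$ extends to an automorphism of $\mathcal R$ that leaves the underlying morphisms of $\mathcal A$ unchanged.

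The group $(g)$ acts simply transitively on the objects over each $P$, and
$$\bigoplus_{l\in Z_Q}\mathcal R\big((m,P),(l,Q)\big)=\mathcal A(P,Q).$$
Hence $\mathcal R/(g)\cong\mathcal A$. Since $m^+\ge m+2$, the automorphism $\varphi=g\nu^{-2}$ is positive. ∎

For the rest of this section, $A$ is representation-infinite and satisfies (i). All components are then generalized standard. So a nonzero map between two modules in one component gives a path between them in $\Gamma_A$.

**Lemma 2.** *Let $\mathcal M$ be a nonempty set of nonprojective modules in one component of $\Gamma_A$, closed under predecessors. Let $E$ be its support, $e$ the corresponding idempotent, and $I=\operatorname{ann}\mathcal M$. Then $I=A(1-e)A$, the map $eAe\to A/I$ is an isomorphism, and (E1) and (E2) hold.*

*Proof.* Suppose that $X$ and $X'$ lie in one component, and that
$$\operatorname{Hom}(X,\mathcal M)\ne0\ne\operatorname{Hom}(\mathcal M,X').$$
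By (i), this component is that of $\mathcal M$. Hence $X$ is a predecessor of $\mathcal M$, so $X\in\mathcal M$.

By (2), this observation applies to $X=X'=P$ for any $P\in E\cap\nu E$. As $\mathcal M$ has no projectives, (E1) follows.

Since $1-e\in I$, the other assertions follow once we show $eIe=0$. We use a cokernel argument from [RSS]. If $eIe\ne0$, there is a nonzero map $f:P\to P'$ with $P,P'\in E$ and image in $P'I$. Its cokernel $X$ is indecomposable and nonprojective, and $\tau X=\ker\nu f$. For $M\in\mathcal M$ we have $\operatorname{Hom}(f,M)=0$. Therefore
$$\operatorname{Hom}(X,M)\cong\operatorname{Hom}(P',M),\qquad \operatorname{Hom}(M,\tau X)\cong D\operatorname{Hom}(P,M).$$
The observation, with $X'=\tau X$, gives $X\in\mathcal M$. Hence $XI=0$, and $X=P'/P'I$ is projective over $A/I$. But the almost split sequence ending in $X$ lies in $\operatorname{add}\mathcal M$, so it consists of $A/I$-modules. This is a contradiction. ∎

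**Lemma 3.** *A quasi-tube of $\Gamma_A$ contains only finitely many bricks.*

*Proof.* Let $r$ be the rank, and let $X$ be far from the mouth. The $r\times r$ rectangle of meshes from $X$ to $\tau^{-r}X=X$ then avoids the mouth and the projectives. Pasting these meshes gives an exact sequence
$$0\to X\xrightarrow{(u,v)}Y\oplus Z\xrightarrow{(u',v')}X\to0,$$
where $Y$ and $Z$ are indecomposable and not isomorphic to $X$.

Suppose $X$ is a brick. Then $u'u=0$, so $(u,0)=(u,v)w$ for some $w\in\operatorname{End}X$. If $w=0$, then $u=0$. Otherwise $w$ is invertible and $v=0$. So $Y$ or $Z$ is a summand of the cokernel $X$, which is absurd. ∎

**Proposition 4.** *The ring $k$ is a field, and $A\cong\widehat B/(\varphi\nu^2)$, where $\varphi$ is positive and $B$ is tilted of Euclidean type or tubular.*

*Proof.* We first find a set $\mathcal M$ as in Lemma 2 such that $B=A/\operatorname{ann}\mathcal M$ has the required type. Along with it we find a set $\mathcal N$ of indecomposable nonprojective $A$-modules satisfying:

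> **(N)** The modules in $\mathcal N$, $\tau\mathcal N$ and $\tau^{-1}\mathcal N$ are $B$-modules, and every nonzero $B$-module has a nonzero map to or from $\mathcal N$.

By (F1) there are two cases.

*Case 1: every component is a quasi-tube.* Only finitely many components contain projectives. So by Lemma 3, all but finitely many bricks lie in stable tubes. By (F2), a stable tube exists. Choose one, $\mathcal M=\mathcal T$, whose support $E$ is maximal.

By (F5), $B$ is concealed canonical, and infinitely many sincere $B$-bricks lie outside the separating family of $\mathcal T$. One of them lies in a stable tube $\mathcal T'$ of $\Gamma_A$. By maximality, $\mathcal T'$ has support $E$. By Lemma 2, it has the same annihilator as $\mathcal T$.

Applying (F5) to $\mathcal T'$ gives a second separating family of $\Gamma_B$, so $B$ is tubular. Every indecomposable $B$-module lies outside one of these two families. Hence $\mathcal N=\mathcal T\cup\mathcal T'$ satisfies (N).

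*Case 2: some component has stable part $\mathbb Z\Delta$.* Choose the copy of $\Delta$ so far to the left that $\tau^{-1}\Delta$ has no projective predecessor. Put
$$\mathcal M=\bigcup_{j\ge0}\tau^j\Delta,\qquad \mathcal N=\Delta.$$
An ideal annihilating the middle term of an almost split sequence annihilates both ends. Proceeding mesh by mesh from $\Delta$, we see that $\operatorname{ann}\Delta$ annihilates $\mathcal M$ and $\tau^{-1}\Delta$.

There is no path from $\Delta$ to $\tau\Delta$, so $\operatorname{Hom}(\Delta,\tau\Delta)=0$. By (F3), $B=\operatorname{End}_H(T)$ is tilted with slice $\Delta$, and (N) holds. No module in $\mathcal M$ is projective over $B$, so $T$ has no preinjective summand. In particular, $H$ is not of Dynkin type.

Suppose $H$ is wild. By (F4), there is a quasi-simple $H$-module $X$ with $\operatorname{Ext}^1_H(T,\tau_H^jX)=0$ for all $j\ge0$. Then $\operatorname{Hom}_H(T,-)$ is fully faithful on the predecessors of $X$ in its component.

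Choose $j>0$ with $\operatorname{Hom}(X,\tau_H^jX)\ne0$. Let $Y$ be the predecessor with quasi-top $X$ and quasi-socle $\tau_H^jX$. We obtain a nonzero noninvertible endomorphism
$$Y\twoheadrightarrow X\to\tau_H^jX\hookrightarrow Y.$$
Factor it repeatedly through right almost split maps. As the component is acyclic, this writes it as a sum of composites of arbitrarily many radical maps between predecessors of $X$. Its image under $\operatorname{Hom}_H(T,-)$ is thus a nonzero endomorphism in $\operatorname{rad}_A^\infty$, contradicting (i). So $H$ is of Euclidean type.

*Conclusion in both cases.* Lemma 2 gives (E1), (E2) and $B\cong eAe$. We prove (E3).

Let $N\in\mathcal N$ have minimal projective presentation $P_1\to P_0\to N$. Then $\operatorname{top}P_0\cong\operatorname{top}N$ and $\operatorname{top}P_1\cong\operatorname{soc}\tau N$. By (N), both $P_0$ and $P_1$ lie in $\operatorname{add}eA$. Dually, $N$ has an injective copresentation in $\operatorname{add}D(Ae)$. By left exactness, for every $A$-module $Q$,
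$$\operatorname{Hom}_A(N,Q)\cong\operatorname{Hom}_{eAe}(Ne,Qe),\qquad \operatorname{Hom}_A(Q,N)\cong\operatorname{Hom}_{eAe}(Qe,Ne).$$

Now suppose $\mathcal A(P,Q)\ne0$ with $P\in E$. Then $Qe$ is a nonzero module over $eAe\cong B$. By (N), one of these two spaces is nonzero for some $N\in\mathcal N$. If it is the first, then $Q\in\nu E$ by (2). If it is the second, then $Q\in E$. This proves (E3), and Lemma 1 applies.

Finally, the quiver of $B$ is acyclic, and every object of $\mathcal A$ is a $\nu$-translate of an object in $E$. So every indecomposable projective $A$-module is a brick. Hence nilpotent elements of $k$ annihilate $A$, and are zero. As $A$ is connected, $k$ is local, and therefore a field. ∎

## 4. Short cycles in an orbit algebra

**Proposition 5.** *Let $B$ be tilted of Euclidean type or tubular, let $\varphi$ be positive, and put $A=\widehat B/(\varphi\nu^2)$. Then $\Sigma_A$ has a short cycle if and only if $\varphi$ is rigid and fixes a component of $\Gamma_{\widehat B}$ containing a projective.*

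*Proof.* By (F6), every automorphism of $\widehat B$ permutes the levels, preserving their order and the integer levels. So it acts on the integer levels by a translation, and it adds the same amount to $\lfloor q\rfloor$ on every level.

Let $s$ and $t$ be these amounts for $\nu$ and $\varphi$. We have $s\ge0$ because $\operatorname{Hom}(P,\nu P)\ne0$. We have $s\ne0$ because the projectives form finitely many $\nu$-orbits.

Since $\nu P$ is the injective envelope of $\operatorname{top}P$, the automorphism $\varphi$ commutes with $\nu$ on objects. Thus $\varphi(e_{m,i})=e_{m+d_i,\pi(i)}$ for a permutation $\pi$ and integers $d_i\ge0$. Summing $q(\varphi P)-q(P)=t$ over the projectives at $e_{0,1},\dots,e_{0,n}$ gives $nt=s\sum_i d_i$. So $t\ge0$, with equality exactly when $\varphi$ is rigid.

Consider an arrow $\mathcal C\to\mathcal D$ of $\Sigma_{\widehat B}$, given by a nonzero map $X\to Y$. Choose an indecomposable projective $P$ whose top is a composition factor of the image. Then $\operatorname{Hom}(P,X)\ne0\ne\operatorname{Hom}(Y,\nu P)$. So $q(P)\le q(\mathcal C)$ and $q(\mathcal D)\le q(P)+s$. As $q(P)$ is an integer,
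$$q(\mathcal C)<q(\mathcal D)\le\lfloor q(\mathcal C)\rfloor+s.\tag{4}$$
Moreover, if $q(\mathcal D)=q(\mathcal C)+s$, then $P\in\mathcal C$ and $\mathcal D=\nu\mathcal C$. This is because there are no nonzero maps between distinct components of one level.

Put $g=\varphi\nu^2$. A short cycle in $\Sigma_A$ lifts to a path $\mathcal C\to\mathcal D\to g^j\mathcal C$. Levels increase along it, so $j\ge1$. With $p=\lfloor q(\mathcal C)\rfloor$, two applications of (4) give
$$p+j(2s+t)\le q(g^j\mathcal C)\le q(\mathcal D)+s\le p+2s.$$
Hence $j=1$, $t=0$, and equality holds throughout. In particular $q(g\mathcal C)$ is an integer, so $q(\mathcal C)=p$. The equality case now applies to both arrows. It shows that $\mathcal C$ contains a projective and that $g\mathcal C=\nu^2\mathcal C$. So $\varphi$ is rigid and fixes $\nu^2\mathcal C$.

Conversely, suppose $\varphi$ fixes $\nu^2\mathcal C$, where $\mathcal C$ contains a projective $P$. As in [K2], consider the nonzero maps $P\to\nu P\to\nu^2P$. They give a path $\mathcal C\to\nu\mathcal C\to\nu^2\mathcal C=g\mathcal C$, whose image in $\Sigma_A$ is a short cycle. ∎

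## 5. Rigid automorphisms

**Proposition 6.** *Let $B$ be tilted of Euclidean type or tubular, and let $\varphi$ be rigid. Then $\varphi$ fixes no component of $\Gamma_{\widehat B}$ containing a projective if and only if $B\cong B(K,x)$ for some $K,x$ and $\varphi$ fixes no vertex of $B$.*

*Proof.* We saw that a rigid automorphism preserves every integer level. In the Euclidean case, it therefore fixes a component containing a projective, by (F6). So we may assume that $B$ is tubular. We first show:

> $(*)$ A quasi-tube of $\Gamma_{\widehat B}$ of rank $r\le2$ contains at most $r-1$ projectives.

The tops $\Omega^{-1}\operatorname{rad}P$ of its projectives are distinct simple modules in one tube of rank $r$ of the stable category. The quiver of $\widehat B$ is acyclic. So no simple module has a self-extension, and no two simples extend each other in both directions. In a tube of rank one, every object has a self-extension. In a tube of rank two, only the two mouth objects have none, and they extend each other in both directions. This proves $(*)$.

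If $B=B(K,x)$, all ranks are at most two. By $(*)$, a fixed component containing a projective then gives a fixed vertex. This proves the "if" part.

Now assume that $\varphi$ fixes no component containing a projective. In particular, it fixes no vertex.

*Step 1: the trace formula.* Fix an integer level and use the notation of (F7). The automorphism $\varphi$ acts on $V$ by permuting the simple $B$-modules. So this action has finite order and trace zero.

It preserves the Euler form and sends $h$ to a positive multiple of $h$, hence to $h$. It therefore acts trivially on $\mathbb Qh$ and on $V/U$. Computing the trace on $U/\mathbb Qh$ by (3), we obtain
$$0=\operatorname{tr}(\varphi\mid V)=2+\sum_{\varphi\mathcal T=\mathcal T,\ r_{\mathcal T}>1}(f_{\mathcal T}-1),\tag{5}$$
where $f_{\mathcal T}\geq 0$ is the number of mouth objects of $\mathcal T$ fixed by $\varphi$.

By (5), at least two quasi-tubes of rank greater than one are fixed. They contain no projectives. The level also has a quasi-tube containing a projective, and its image under $\varphi$ is another one. These two have rank greater than one, by $(*)$.

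So the type has four entries. It is therefore $(2,2,2,2)$, and $B$ has $\dim V=6$ vertices. By $(*)$ again, each integer level has exactly two projectives. They lie in different components and are interchanged by $\varphi$.

*Step 2: the quiver.* The vertices of $B$ form three pairs, each interchanged by $\varphi$. Comparing levels, no arrow lies within a pair, and all arrows between two pairs point the same way.

The algebra $C$ of (F7) is connected, $\varphi$-stable and proper, so it consists of two pairs. By connectedness and symmetry, its quiver is the square with two sources and two sinks. There are no paths of length two, so $C$ is hereditary. Being tame, it has trivial valuations. The same holds for $C'$.

Call the sinks of $C$ $1,2$ and its sources $3,4$. The remaining vertices $5,6$ are not adjacent, so each is a branch by itself. Thus $R=\operatorname{rad}(e_5B)$ and $R'=\operatorname{rad}(e_6B)$ are simple regular $C$-modules. Since $C$ has type $(2,2)$ and $B$ has type $(2,2,2,2)$, they lie in different homogeneous tubes.

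Dually, the two vertices outside $C'$ are sinks of $B$. So $C'$ is a trivially valued square on $3,4,5,6$. The homogeneous modules $R$ and $R'$ therefore have dimension vector $(1,1,1,1)$. Every arrow of $C$ acts nontrivially on them, since otherwise they would have a submodule of length two and defect zero.

Hence $B$ has the quiver of $B(K,x)$, and all paths of length two are nonzero. The division algebras $e_iBe_i$ have equal dimension, and each nonzero $e_iBe_j$ is one-dimensional on both sides.

*Step 3: the relations.* Choose nonzero elements $\zeta,\eta,\mu,\alpha,\sigma$ representing these five arrows, which form a spanning tree. They identify all the $e_iBe_i$ with one division algebra $K$ that commutes with them.

Define $\gamma,\omega,\beta$ by the first three relations in (1). By cancellation, they also commute with $K$. Then $\mu\sigma=x\,\omega\beta$ for some nonzero $x\in K$. Both paths commute with $K$, so $x$ is central. Finally, $x\ne1$ because $R\not\cong R'$. Thus $B\cong B(K,x)$. ∎

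**Proof of the equivalence in the Theorem.** Assume (i). By Proposition 4, $k$ is a field and $A\cong\widehat B/(\varphi\nu^2)$, with $\varphi$ positive and $B$ tilted of Euclidean type or tubular. If $\varphi$ is strictly positive, we have (a). If $\varphi$ is rigid, Propositions 5 and 6 give (b).

Conversely, (a) implies (i) by Proposition 5, and (b) implies (i) by Propositions 5 and 6. ∎

## 6. The exceptional family

It remains to prove the last sentence of the Theorem. The calculation is that of [K2, Lemma 3.1], with a field automorphism allowed.

Let $K$ be a field, and let $\varphi$ be an automorphism of $B(K,x)$ that permutes the vertices without a fixed point. It induces the permutation $(12)(34)(56)$ and a $k$-automorphism $\theta$ of the centre $K$. On arrows it has the form
$$\gamma\mapsto a\sigma,\quad \sigma\mapsto b\gamma,\quad \beta\mapsto c\alpha,\quad \alpha\mapsto d\beta,\quad \mu\mapsto e\eta,\quad \eta\mapsto r\mu,\quad \omega\mapsto u\zeta,\quad \zeta\mapsto v\omega,$$
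with nonzero scalars. Such an assignment preserves the relations (1) exactly when
$$dv=xar,\qquad de=au,\qquad bv=cr,\qquad be=\theta(x)cu.\tag{6}$$
Comparing the product of the outer equations with the product of the inner ones gives $x\,\theta(x)=1$.

If $K=k$, then $\theta$ is the identity. So $x=-1\ne1$, and (6) becomes
$$dv=-ar,\qquad de=au,\qquad bv=cr,\qquad be=-cu.$$
These equations are the definition of a *distinguished* automorphism in [K2]. Conversely, a distinguished automorphism fixes no vertex. This completes the proof of the Theorem. ∎

**Example: $K\ne k$ cannot be omitted.** Take $k=\mathbb R$, $K=\mathbb C$ and $x=\sqrt{-1}$, and let $\theta$ be complex conjugation. Then (6) holds with $d=u=x$ and all other scalars equal to $1$. The resulting automorphism of $B=B(\mathbb C,x)$ induces a rigid automorphism $\varphi$ of $\widehat B$. By the Theorem, $A=\widehat B/(\varphi\nu^2)$ satisfies (i). We check that $A$ is not in the list of [K2].

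The simple $A$-modules have endomorphism ring $\mathbb C$. The centre of $A$ is $\mathbb R$, because $\varphi\nu^2$ conjugates scalars. So $A$ is not of type (b) with $K=k$, for any choice of base field.

Suppose $A$ were of type (a), for an algebra $B'$ with $n$ vertices. In the notation of Section 4, counting the vertices of $A$ gives $12=\sum_i(2+d_i)>2n$. So $n\le5$.

If $P$ lies in the support of a stable tube $\mathcal T$ of $\Gamma_{\widehat{B'}}$, then $q(P)<q(\mathcal T)<q(P)+s$. This support therefore meets each $\nu$-orbit at most once. Hence every stable tube of $\Gamma_A$ has support of size at most five.

However, the infinitely many sincere $B$-bricks give $A$-bricks with support of size six. By Lemma 3, one of them lies in a stable tube of $\Gamma_A$. This is a contradiction.
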